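\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Boundary observability of the Stokes system]{Boundary
observability of the Stokes system from measurable sets on $C^1$
domains and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

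\keywords{Stokes system; measurable boundary observation; boundary
spectral inequality; quantitative unique continuation; bang-bang
property; Navier--Stokes equations.}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^1$ domain, or a
Lipschitz domain with small local constant. We prove that every
solution of the nonstationary Stokes system with no-slip condition
satisfies
\[
 \norm{u(T)}_{L^2(\Omega)}
 \le C\int_0^T\inf_{c\in\R}\int_{J_t}
 |\partial_\nu u-(p+c)\nu|\dd S\dd t,
\]
where $J\subset\partial\Omega\times(0,T)$ is any measurable set of
positive measure and $J_t$ is its slice at time $t$. The proof rests
on a H\"older estimate for the propagation of smallness from boundary
sets of positive measure, which extends Tolsa's boundary uniqueness
theorem to the Stokes system. As applications, we obtain null
controllability by bounded boundary velocities supported in $J$, the
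bang-bang property of time-optimal boundary controls, and, on $C^3$
domains, local null controllability of the Navier--Stokes equations
from $J$.
\end{abstract}

\maketitle

\section{Introduction}

An $L^1$ observability inequality from an arbitrary set of positive
measure yields bounded null controls supported in that set, and it is
the standard route to the bang-bang property of time-optimal controls.
For the heat equation, Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ}
proved such inequalities from interior sets and from subsets of an
analytic part of the boundary. Parabolic systems with analytic
coefficients are treated in \cite{EMZ}. Chen, Liu and Liu \cite{CLL}
recently obtained an $L^2$ boundary inequality for the heat equation
with a $W^{2,\infty}$ boundary.

For the Stokes system, the theory on measurable sets has been confined
to the interior. Wang and Zhang \cite{WZ} allowed measurable sets of
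times. Chaves-Silva, Souza and Zhang \cite{CSZ} allowed measurable
subsets of $\Omega\times(0,T)$, using interior analyticity and the
spectral inequality of Chaves-Silva and Lebeau \cite{CL}; see also
\cite{CFS}. Boundary controllability of the Stokes and Navier--Stokes
equations is known from \emph{open} patches. There one can enlarge the
domain across the patch and apply an interior theorem such as
\cite{Im,FGIP}; global results from open patches are given in the
recent preprints \cite{NS1,NS2}. The domain cannot be enlarged across
a set with empty interior.

In this paper we settle the boundary problem for measurable sets. To
our knowledge it was open in every dimension, even for smooth domains.

The underlying uniqueness question is whether a flow that adheres to a
wall can exert no force on a subset of the wall of positive measure.
For harmonic functions the analogous question was answered by Lin
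\cite{Lin} in $C^{1,1}$ domains, by Adolfsson, Escauriaza and Kenig
\cite{AEK} in convex domains, and by Tolsa \cite{Tolsa} in $C^1$
domains and Lipschitz domains with small constant. Quantitative scalar
versions are proved by Burq and Zuily \cite{BZ} for $W^{2,\infty}$
boundaries and in the preprint \cite{C1} for $C^1$ boundaries. The
usual tools, odd reflection and Almgren's frequency function, are not
available for the Stokes system at a curved wall, because the pressure
satisfies no boundary condition. For the related clamped plate
equation, a boundary three-sphere inequality is known in two
dimensions \cite{ARV}, by conformal mapping.

We replace the frequency function by a Carleman estimate whose weight
contains a negative power of the distance to the boundary. The
estimate is applied only outside a layer whose thickness is the
inverse of the Carleman parameter, and a Liouville theorem in the
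half-space controls that layer. No boundary value of the pressure
enters. The main contributions are the following.

\begin{enumerate}[label=(\roman*)]
\item We prove that the boundary doubling index of Stokes flows is
almost monotone, and deduce H\"older propagation of smallness from
boundary sets of positive measure.
\item We prove a boundary spectral inequality for the Stokes operator
on such sets.
\item We prove $L^1$ observability from every measurable subset of the
lateral boundary of positive measure.
\item We deduce null controllability by bounded boundary data, the
bang-bang property, and local null controllability of the
Navier--Stokes equations.
\end{enumerate}

Several parts of the argument adapt known ideas. Once almost
monotonicity is available, the decay of the doubling index follows the
scheme of Tolsa \cite{Tolsa} and the hyperplane lemma of Logunov,
Malinnikova, Nadirashvili and Nazarov \cite{LMNN}. Applying a Carleman
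estimate separately to the pressure and to the velocity goes back to
Fabre and Lebeau \cite{FL}. The recovery of all time derivatives of a
low-frequency boundary trace from measurable time fibers is taken from
\cite[Section~4]{CLL}. There these derivatives are summed into an
elliptic extension. For the Stokes system that extension is not
elliptic, and we treat the whole sequence of derivatives as one
$\ell^2$-valued stationary solution. The telescoping argument is that
of \cite{Miller,PW,AEWZ}.

Let $n\ge2$. A bounded connected open set $\Omega\subset\R^n$ is
called \emph{$\eta$-flat} if near each boundary point it coincides,
after a rigid motion, with the region above the graph of a function
with Lipschitz constant at most $\eta$. Throughout, $\Omega$ is
$\eta_n$-flat, where $\eta_n>0$ is a dimensional constant fixed in
Section~\ref{sec:prop}. Every bounded connected $C^1$ domain has this
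property. Let $\nu$ be the outer normal. The traction of a flow
$(u,p)$ vanishing on the boundary is
\[
 \sigma(u,p)=\partial_\nu u-p\nu .
\]
It is locally square integrable on the boundary
(Lemma~\ref{lem:standard}). The pressure is determined only up to a
constant, so for measurable $E\subset\partial\Omega$ we set
\[
 [\sigma]_E=\inf_{c\in\R}\int_E|\sigma-c\nu|\dd S .
\]

\begin{theorem}\label{thm:prop}
Let $O\subset\R^n$ be open with $\Omega\cap O$ connected, let
$K\subset O$ be compact, and let $E\subset\partial\Omega\cap O$ have
positive surface measure. There are $C>0$ and $\theta\in(0,1)$ such
that every weak solution of
\[
 -\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega\cap O,
 \qquad u=0\quad\text{on }\partial\Omega\cap O,
\]
with $u\in L^2(\Omega\cap O)$, satisfies
\[
 \norm u_{L^2(\Omega\cap K)}
 \le C\,[\sigma(u,p)]_E^{\theta}\,
 \norm u_{L^2(\Omega\cap O)}^{1-\theta}.
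\]
In particular, $u\equiv0$ if the traction vanishes on $E$.
\end{theorem}

Let $\mathcal H$ be the closure in $L^2(\Omega)^n$ of the divergence-free
test fields, with norm $\norm\cdot$. Let $A$ be the Stokes operator on
$\mathcal H$ with Dirichlet condition, and put
$\Pi_\Lambda=\one_{[0,\Lambda]}(A)$. For $v\in D(A)$ there is a unique
$p_v\in L^2(\Omega)$ of mean zero with $-\Delta v+\nabla p_v=Av$. We
write $\sigma v=\sigma(v,p_v)$.

\begin{theorem}\label{thm:spec}
Let $E\subset\partial\Omega$ have positive surface measure. There is
$C>0$ such that, for all $\Lambda\ge1$ and $f\in\Pi_\Lambda\mathcal H$,
\begin{equation}\label{eq:spec}
 \norm f\le e^{C\Lambda^{2/3}}
 \sum_{k=0}^\infty(2\Lambda)^{-k}\,[\sigma A^kf]_E .
\end{equation}
\end{theorem}

The term $k=0$ alone is not enough. In a disk, two azimuthal
eigenfunctions have proportional tractions, so a nonzero combination
of them has zero traction. We do not claim that the exponent $2/3$ is
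optimal; the applications need only that it is less than $1$.

Consider now $u(t)=e^{-tA}u_0$ with $u_0\in\mathcal H$, the solution of
\begin{equation}\label{eq:stokes}
 \partial_tu-\Delta u+\nabla p=0,\quad\dv u=0
 \ \text{ in }\Omega\times(0,T),\qquad
 u=0\ \text{ on }\partial\Omega\times(0,T).
\end{equation}
For $J\subset\partial\Omega\times(0,T)$, let $J_t=\{x:(x,t)\in J\}$
and let $|J|$ be the measure of $J$ with respect to
$\mathrm dS\dd t$.

\begin{theorem}\label{thm:obs}
Let $J\subset\partial\Omega\times(0,T)$ be measurable with $|J|>0$.
There is $C>0$ such that every solution of \eqref{eq:stokes} satisfies
\begin{equation}\label{eq:obs}
 \norm{u(T)}\le C\int_0^T[\sigma u(t)]_{J_t}\dd t .
\end{equation}
If $J=E\times(0,T)$ and $T\le1$, one can take $C=e^{C_0/T^2}$ with
$C_0=C_0(\Omega,E)$.
\end{theorem}

We turn to the applications. A \emph{control} is a field
$g\in L^\infty(\partial\Omega\times(0,T))^n$ with
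$\int_{\partial\Omega}g\cdot\nu\dd S=0$ for almost every $t$. The
state $y(t)\in D(A)'$ of the Stokes system with initial value $y_0$
and boundary velocity $g$ is defined by transposition:
\begin{equation}\label{eq:transp}
 \langle y(t),v\rangle=(y_0,e^{-tA}v)
 -\int_0^t\!\!\int_{\partial\Omega}g(s)\cdot\sigma e^{-(t-s)A}v\dd S\dd s,
 \qquad v\in D(A).
\end{equation}
It is the solenoidal part of the velocity, and it is the whole
velocity once the control has been switched off.

\begin{theorem}\label{thm:control}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $J\subset\partial\Omega\times(0,T)$ be measurable with
$|J|>0$. For every $y_0\in\mathcal H$ there is a control $g$,
vanishing outside $J$, such that $y(T)=0$ and
$\norm g_{L^\infty}\le C\norm{y_0}$.
\item Let $\Gamma\subset\partial\Omega$ have positive measure, let
$R>0$ and let $y_0\in\mathcal H\setminus\{0\}$. Among the controls
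that vanish outside $\Gamma$ and satisfy $|g|\le R$, exactly one
steers $y_0$ to zero in the least time $T^*$. It satisfies $|g|=R$
almost everywhere on $\Gamma\times(0,T^*)$.
\end{enumerate}
\end{theorem}

The last result concerns the system
\begin{equation}\label{eq:NS}
 \begin{cases}
 \partial_ty-\Delta y+\dv(y\otimes y)+\nabla p=0,\quad\dv y=0
 &\text{in }\Omega\times(0,T),\\
 y=g&\text{on }\partial\Omega\times(0,T),\\
 y(0)=y_0&\text{in }\Omega.
 \end{cases}
\end{equation}
Since $g$ is merely bounded, we use very weak solutions in the Serrin
class $L^{n+2}(\Omega\times(0,T))$; see Section~\ref{sec:NS}.

\begin{theorem}\label{thm:NS}
Let $\Omega$ be of class $C^3$, and let
$J\subset\partial\Omega\times(0,T)$ be measurable with $|J|>0$. There
are $\varepsilon,C>0$ and $T_1<T$ with the following property. For
every $y_0\in\mathcal H$ with $\norm{y_0}_{L^{n+2}}\le\varepsilon$,
there is a control $g$, vanishing outside $J$, with
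$\norm g_{L^\infty}\le C\norm{y_0}_{L^{n+2}}$, for which
\eqref{eq:NS} has a solution $y\in L^{n+2}(\Omega\times(0,T))$
vanishing on $\Omega\times(T_1,T)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:prop}: propagation of smallness
from the boundary}\label{sec:prop}

In this section we prove Theorem~\ref{thm:prop} for a class of
sequence-valued solutions, as required in Section~\ref{sec:spec}. The
Carleman estimate of Proposition~\ref{prop:carleman} and the layer
estimate of Lemma~\ref{lem:layer} give a three-ball inequality with
almost sharp exponent. Lemma~\ref{lem:decay} then shows that the
doubling index decreases on average under subdivision, and
Lemma~\ref{lem:bounded} treats the cubes where it is bounded.

\subsection{Notation and standard estimates}

We write $x=(x',x_n)$ and $B_r=B(0,r)$. An \emph{$\eta$-graph domain}
is a set $D=\{x_n>\psi(x')\}$, where $\psi(0)=0$ and $\psi$ has
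Lipschitz constant at most $\eta$. We always assume $\eta\le1/20$. A
\emph{solution in $O$ with force $f$} is a weak solution of
\[
 -\Delta u+\nabla p=f,\quad\dv u=0\quad\text{in }D\cap O,
 \qquad u=0\quad\text{on }\partial D\cap O,
\]
with $u,f\in L^2(D\cap O)$, and with $u\in H^1(D\cap O')$ and
$p\in L^2(D\cap O')$ for all $O'\Subset O$. We extend $u$ and $f$ by
zero to $O\setminus D$, and $\norm\cdot_S$ denotes the $L^2$ norm
on $S$.

Let $M\ge0$. An \emph{$M$-solution} in $O$ is a sequence
$(U_k,P_k)_{k\ge0}$ of solutions with forces $F_k$ such that
\[
 |U|\in L^2(O),\qquad \dv F_k=0\ \text{ in }D\cap O,\qquad
 |F|\le M|U|\ \text{ a.e.}
\]
Here $|U|^2=\sum_k|U_k|^2$, and likewise for other sequences. The same
terms are used with $\Omega$ or $\R^n$ in place of $D$. Linear
estimates are applied to each $k$ and then summed. We put
\[
 \br M=1+M^{2/3},\qquad H(x,r)=\norm U_{B(x,r)},\qquad
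 [U]_E=\sum_k[\sigma(U_k,P_k)]_E .
\]
A dilation by the factor $1/r$ turns an $M$-solution into an
$Mr^2$-solution and preserves $\eta$.

\begin{lemma}\label{lem:standard}
Let $(u,p)$ be a solution in $B_2$ with force $f$. For $1\le s<2$,
\begin{equation}\label{eq:cacc}
 \norm{\nabla u}_{B_s}+\inf_c\norm{p-c}_{D\cap B_s}
 \le C_s(\norm u_{B_2}+\norm f_{B_2}).
\end{equation}
Moreover, there is $\sigma=\sigma(u,p)\in L^2(\partial D\cap B_1)$
such that
\begin{gather}
 \int_D(\nabla u:\nabla\zeta-p\dv\zeta-f\cdot\zeta)
 =\int_{\partial D}\sigma\cdot\zeta\dd S,
 \qquad\zeta\in C_c^\infty(B_1)^n,\label{eq:green}\\
 \norm\sigma_{L^2(\partial D\cap B_1)}
 \le C\bigl(\norm u_{H^1(B_{7/4})}+\norm p_{D\cap B_{7/4}}
 +\norm f_{B_{7/4}}\bigr).\label{eq:traction}
\end{gather}
The constants do not depend on $D$.
\end{lemma}

\begin{proof}
For $1\le t\le2$ the set $D\cap B_t$ is star-shaped with respect to
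$B(e_n/2,1/8)$. The pressure estimate \cite[Chapter~III]{Galdi}
therefore gives
$\inf_c\norm{p-c}_{D\cap B_t}\le C(\norm{\nabla u}_{B_t}+\norm f_{B_t})$
for $t<2$. Testing the equation with $\chi^2u$, for a cutoff $\chi$,
we get for $s<t<2$
\[
 \norm{\nabla u}_{B_s}^2\le\tfrac12\norm{\nabla u}_{B_t}^2
 +C(t-s)^{-2}\norm u_{B_2}^2+C\norm f_{B_2}^2 .
\]
The usual iteration \cite{GM} proves \eqref{eq:cacc}.

For the rest we use the theorem of Fabes, Kenig and Verchota
\cite{FKV}; see \cite{MW} for all $n\ge2$. Consider the weak solution
of the homogeneous Stokes system in a bounded Lipschitz domain with
connected boundary and with Dirichlet data in $H^1$ of the boundary.
The theorem says that its gradient and its suitably normalized
pressure have nontangential limits, and nontangential maximal
functions bounded in $L^2$ by the $H^1$ norm of the data. The constant
depends only on the Lipschitz character.

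Subtract from $(u,p)$ the Stokes volume potential of
$f\one_{B_{7/4}}$, which is bounded in $H^2\times H^1(B_2)$ by
$C\norm f_{B_{7/4}}$. By Fubini's theorem, for some $t\in(1,6/5)$ the
remaining velocity has a trace in $H^1$ on the boundary of
$\{|x'|<t,\ \psi(x')<x_n<t\}$, with norm bounded by the right side of
\eqref{eq:traction}. The quoted theorem and Green's formula give
\eqref{eq:green} and \eqref{eq:traction}.
\end{proof}

For an $M$-solution, $V=\nabla P$ is harmonic because $\dv F=0$.
Suppose that $B(x,s)\subset D\cap O$ and $Ms^2\le1$. Averaging the
identity $V=\Delta U+F$ against a radial mollifier bounds $V$, and
Caccioppoli's inequality then bounds $\nabla U$. Thus
\begin{equation}\label{eq:interior}
 s\norm{\nabla U}_{B(x,s/4)}+s^2\norm V_{B(x,s/4)}
 +s^3\norm{\nabla V}_{B(x,s/4)}\le C\norm U_{B(x,s)} .
\end{equation}

We use the regularized distance of \cite{Lieb}. Let
$\Psi(x',t)=\int\psi(x'-ty)\omega(y)\dd y$, where $\omega$ is a
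standard mollifier, and define $d(x)>0$ on $D$ by
$d+\Psi(x',d)=x_n$. Since $|\nabla^j\Psi|\le C\eta t^{1-j}$ for
$1\le j\le4$, implicit differentiation gives
\begin{equation}\label{eq:dist}
 \tfrac12\le\frac{d}{x_n-\psi(x')}\le2,\qquad
 |\nabla d-e_n|\le C\eta,\qquad
 |\nabla^jd|\le C\eta\,d^{1-j}\quad(2\le j\le4).
\end{equation}

Finally, we record an elementary fact. If $Z\le Y$ and
$Z\le e^{\alpha\tau}X+e^{-\beta\tau}Y$ for all $\tau\ge\tau_1>0$, where
$\alpha,\beta>0$ and $X,Y\ge 0$, then
\begin{equation}\label{eq:opt}
 Z\le2e^{\beta\tau_1}X^\theta Y^{1-\theta},\qquad
 \theta=\beta/(\alpha+\beta).
\end{equation}
Indeed, take the $\tau$ that balances the two terms if it is at least
$\tau_1$, and use $Z\le Y$ otherwise.

\subsection{A Carleman estimate outside a boundary layer}

\begin{lemma}\label{lem:scalar}
Let $\Phi\in C^4(G)$, $\lambda\in C^2(G)$, and let $m>0$ be continuous
on an open set $G$. Put $e=\nabla\Phi/|\nabla\Phi|$. Suppose that,
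for some $K\ge1$ and $\tau>0$,
\begin{gather*}
 K^{-1}\tau\le|\nabla\Phi|\le K\tau,\qquad
 |\nabla^2\Phi|+|\lambda|\le Km,\qquad
 |\Delta^2\Phi|+|\Delta\lambda|\le Km^2,\\
 \nabla^2\Phi(e,e)-\lambda\ge m/K,\qquad
 \nabla^2\Phi(\xi,\xi)+\lambda\ge m/K
 \quad\text{for all unit }\xi\perp e .
\end{gather*}
There are $\kappa,C>0$, depending only on $n$ and $K$, such that
$m\le\kappa\tau^2$ implies
\[
 \tau^2\int m\,e^{2\Phi}v^2\le C\int e^{2\Phi}|\Delta v|^2
\]
for all $v\in H^2(G)$ with compact support.
\end{lemma}

\begin{proof}
Let $w=e^\Phi v$. Then $e^\Phi\Delta v=Sw+Rw$, where
$Sw=\Delta w+|\nabla\Phi|^2w$ and
$Rw=-2\nabla\Phi\cdot\nabla w-(\Delta\Phi)w$. Integration by parts
gives
\begin{align*}
 2(Sw,Rw)={}&4(Sw,\lambda w)
 +4\int\bigl(\nabla^2\Phi(\nabla w,\nabla w)+\lambda|\nabla w|^2\bigr)\\
 &+4\int\bigl(\nabla^2\Phi(e,e)-\lambda\bigr)|\nabla\Phi|^2w^2
 -\int(\Delta^2\Phi+2\Delta\lambda)w^2 .
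\end{align*}
The first term is at least $-\norm{Sw}^2-C\int m^2w^2$. By the
positivity on $e^\perp$, the integrand of the second is at least
$-Cm|e\cdot\nabla w|^2\ge-C\kappa(|Rw|^2+m^2w^2)$. Hence
\[
 \norm{Sw+Rw}^2\ge(1-C\kappa)\norm{Rw}^2
 +c\tau^2\int mw^2-C\int m^2w^2 ,
\]
and it remains to take $\kappa$ small.
\end{proof}

Fix $0<\gamma\le1$ and $0<\rho_1<\rho_2$. For a center $z$, put
$\rho=|x-z|$ and $\varphi=\rho^{-\gamma}/\gamma$. We consider two
settings.
\begin{enumerate}
\item[(I)] The center is arbitrary, $d\equiv1$, and
$G=\{\rho_1<\rho<\rho_2\}$.
\item[(B)] The center is $z=be_n$ with $b>0$ fixed, $d$ is as in
\eqref{eq:dist}, and $G=\{x\in D:\rho_1<\rho<\rho_2,\ \tau d>L\}$.
\end{enumerate}

\begin{proposition}\label{prop:carleman}
There are $\eta>0$, $L\ge10$ and $C$, depending only on
$n,\gamma,\rho_1,\rho_2,b$, such that the following holds in both
settings for $\tau\ge C\br M$. Let $\chi\in C_c^\infty(G)$ satisfy
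$|\nabla\chi|\le C_1\tau$ and $|\Delta\chi|\le C_1\tau^2$. Let $U$ be
an $M$-solution in $O$, where $D\cap O$ contains the
$1/\tau$-neighborhood of $\supp\chi$. Then
\begin{equation}\label{eq:carleman}
 \int\chi^2(\tau d)^{-6}e^{2\tau\varphi}|U|^2
 \le CC_1^2\int_{W}e^{2\tau\varphi}|U|^2,
\end{equation}
where $W$ is the $1/\tau$-neighborhood of $\supp\nabla\chi$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:scalar} with
\[
 \Phi_k=\tau\varphi-k\log d\quad(k=1,2),\qquad m=\tau+d^{-2}.
\]
The Hessian of $\varphi$ has the radial eigenvalue
$(1+\gamma)\rho^{-\gamma-2}$ and the tangential eigenvalue
$-\rho^{-\gamma-2}$. So $\lambda=\tau\lambda_0$, with
$\lambda_0=(1+\gamma/2)\rho^{-\gamma-2}$, satisfies the hypotheses in
setting (I).

In setting (B), take
\[
 \lambda=\tau\lambda_0+\tfrac12\varepsilon^2d^{-2},\qquad
 \varepsilon=b/(4\rho_2).
\]
We have $|\nabla\Phi_k-\tau\nabla\varphi|\le C\tau/L$, so $e$ differs
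from $(z-x)/\rho$ by $O(1/L)$. For large $L$, the terms
$\tau\nabla^2\varphi$ and $\tau\lambda_0$ therefore contribute at
least $c\tau$ to both positivity conditions. Next,
\[
 \nabla^2(-k\log d)=kd^{-2}\bigl(\nabla d\otimes\nabla d+O(\eta)\bigr).
\]
Where $x_n\le b/2$, we have $(z-x)\cdot e_n/\rho\ge2\varepsilon$, and
so $\nabla d\cdot e\ge\varepsilon$ for large $L$ and small $\eta$.
There the terms involving $d$ contribute at least
$(\varepsilon^2/2-C\eta)d^{-2}$ to both conditions. Where $x_n>b/2$,
we have $d\ge b/8$, and these terms are bounded and hence negligible
for large $\tau$. The upper bounds follow from \eqref{eq:dist}. Thus
the hypotheses hold with $K$ independent of large $L$ and $\tau$.
Since $m\le(\tau^{-1}+L^{-2})\tau^2$, we can fix $L$ so that the lemma
applies.

Apply it to $\chi V$ with $\Phi_1$, using $m\ge d^{-2}$, and to
$\chi U$ with $\Phi_2$, using $\Delta U=V-F$:
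\begin{align*}
 \tau^2\int d^{-4}e^{2\tau\varphi}|\chi V|^2
 &\le C\int d^{-2}e^{2\tau\varphi}\bigl|[\Delta,\chi]V\bigr|^2,\\
 \tau^2\int m\,d^{-4}e^{2\tau\varphi}|\chi U|^2
 &\le C\int d^{-4}e^{2\tau\varphi}
 \Bigl(|\chi V|^2+M^2|\chi U|^2+\bigl|[\Delta,\chi]U\bigr|^2\Bigr).
\end{align*}
The term with $M^2$ is absorbed, because $\tau^2m\ge\tau^3\ge CM^2$.
Insert the first inequality into the second, divide by $\tau^8$, and
use $d^{-1}\le\tau$ on the right. This bounds the left side of
\eqref{eq:carleman} by
\[
 CC_1^2\int_{\supp\nabla\chi}e^{2\tau\varphi}
 \bigl(|U|^2+\tau^{-2}|\nabla U|^2+\tau^{-4}|V|^2
 +\tau^{-6}|\nabla V|^2\bigr).
\]
The weight varies by a bounded factor on balls of radius $1/\tau$, so
\eqref{eq:interior} with $s=1/\tau$ completes the proof.
\end{proof}

\subsection{The boundary layer}

The no-slip condition enters through the next two lemmas. They say
that a flow cannot decay exponentially away from the wall.

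\begin{lemma}\label{lem:liouville}
Let $a\in\R^n$ with $a_n>0$, and let $k\ge0$. Let $(u,p)$ solve the
homogeneous Stokes system in $\{x_n>0\}$, with $u=0$ on $\{x_n=0\}$.
If $\int(1+|x|)^{-k}e^{2a\cdot x}|u|^2<\infty$, then $u=0$.
\end{lemma}

\begin{proof}
Write $w(x)=(1+|x|)^{k+1}e^{-a\cdot x}$. We first show that a harmonic
function $h$ in the half-space, continuous up to the boundary, with
$h(x',0)=0$ and $|h|\le Cw$, is zero. By odd reflection, its
derivatives obey the same bound. The function
\[
 \widehat h(x',\xi)=\int_0^\infty h(x',t)\sin(\xi t)\dd t
\]
therefore satisfies $\Delta_{x'}\widehat h=\xi^2\widehat h$ and
$|\widehat h|\le Ce^{(|a|+1)|x'|}$. Its mean over the sphere of radius
$R$ centered at $x'$ equals $\widehat h(x',\xi)$ times the mean of
$e^{\xi y_1}$ over $\{|y|=R\}$. Letting $R\to\infty$ shows that
$\widehat h=0$ for $\xi>|a|+2$. Since $a_n>0$, $\widehat h$ is real
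analytic in $\xi$. Hence $\widehat h=0$ and $h=0$.

By local regularity for the Stokes system \cite[Chapter~IV]{Galdi},
$(u,p)$ is smooth up to the boundary and
$|u|+|\nabla p|\le C(1+|x|)^{k}e^{-a\cdot x}$. The limit of $p$ as
$x_n\to\infty$ exists and is independent of $x'$. After subtracting
it, $|p|\le C(1+|x|)^ke^{-a\cdot x}$. The function $u_n-x_np/2$ is
harmonic and vanishes on the boundary, so it is zero. On the boundary
this gives $p=2\partial_nu_n=-2\sum_{i<n}\partial_iu_i=0$. As $p$ is
harmonic, $p=0$. Then $u$ is harmonic, and $u=0$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\mathcal K\subset\{a\in\R^n:a_n>0\}$ be compact, and let
$L',\delta>0$. There are $R\ge L'$, $\eta>0$ and $C_\delta$ such that,
for all $a\in\mathcal K$, all $\eta$-graph domains, and all solutions
in $B_R$ with force $f$,
\[
 \int_{B_{L'}}|u|^2
 \le\delta\int_{B_R}(1+|x|)^{-n-5}e^{2a\cdot x}|u|^2
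 +C_\delta\int_{B_R}|f|^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(a_j,D_j,u_j,f_j)$ with
$R=C_\delta=j$, $\eta=1/j$ and $\norm{u_j}_{B_{L'}}=1$. The weighted
integrals are at most $1/\delta$, and $\norm{f_j}_{B_j}\to0$. By
\eqref{eq:cacc}, $u_j$ is bounded in $H^1$ on every fixed ball. Along
a subsequence, $a_j\to a\in\mathcal K$ and $u_j\to u$ in
$L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The limit vanishes for
$x_n<0$ and solves the homogeneous Stokes system for $x_n>0$. By
Fatou's lemma it satisfies the hypothesis of
Lemma~\ref{lem:liouville}. This contradicts $\norm u_{B_{L'}}=1$.
\end{proof}

\subsection{Three-ball inequalities}

\begin{proposition}\label{prop:three}
Let $0<\gamma\le1$, $b>0$, $0<r_1<r_2<r_3$, and
\[
 0<\theta<\frac{r_2^{-\gamma}-r_3^{-\gamma}}{r_1^{-\gamma}-r_3^{-\gamma}} .
\]
There are $\eta,C>0$ such that, for $z=be_n$, every $\eta$-graph
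domain and every $M$-solution in $B(z,r_3)$,
\begin{equation}\label{eq:three}
 H(z,r_2)\le e^{C\br M}H(z,r_1)^\theta H(z,r_3)^{1-\theta}.
\end{equation}
The same holds for any $z$ if the equation is satisfied in the whole
ball $B(z,r_3)$.
\end{proposition}

\begin{proof}
We regard $\varphi$ also as a function of $\rho$. Choose $s>0$ so
small that $4s<r_1$, $r_2<r_3-3s$, and that there are
\[
 \alpha>\varphi(r_1-3s)-\varphi(r_2),\qquad
 0<\beta<\varphi(r_2)-\varphi(r_3-3s)
\]
with $\beta/(\alpha+\beta)=\theta$. We use setting (B) with
$\rho_1=r_1-3s$ and $\rho_2=r_3$. Put
\begin{align*}
 I&=\int_{D\cap\{\rho_1<\rho<\rho_2\}}(1+\tau d)^{-6}e^{2\tau\varphi}|U|^2,\\
 \mathcal R&=e^{2\tau\varphi(r_1-3s)}H(z,r_1)^2
 +e^{2\tau\varphi(r_3-3s)}H(z,r_3)^2,\\
 \Sigma&=\{x\in D:\ \tau d\le3L,\ r_1-5s/2\le\rho\le r_3-s/2\}.
\end{align*}
Take $\chi=\chi_0(\rho)\chi_1(\tau d/L)$. Here $\chi_0=1$ on
$[r_1-s,r_3-2s]$ and $\supp\chi_0\subset[r_1-2s,r_3-s]$, while
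$\chi_1=0$ on $[0,3/2]$ and $\chi_1=1$ on $[2,\infty)$. For large
$\tau$, both $W$ and the part of the domain of integration of $I$
where $\chi\ne1$ lie in
$\Sigma\cup\{r_1-3s<\rho<r_1\}\cup\{r_3-3s<\rho<r_3\}$. So
\eqref{eq:carleman} gives
\begin{equation}\label{eq:I}
 I\le C_2\int_\Sigma e^{2\tau\varphi}|U|^2+C_2\mathcal R,
\end{equation}
with $C_2$ independent of $\tau$, $M$ and $D$.

Cover $\Sigma$ by those balls $B(y_i,L'/\tau)$ that meet it, where
$L'=8L+n$, $y_i\in\partial D$ and $\tau y_i'\in\mathbb Z^{n-1}$. We have
\[
 \partial_n\varphi(y_i)=(b-y_{i,n})|y_i-z|^{-\gamma-2}\ge c>0
\]
for small $\eta$. Thus the vectors $a_i=\nabla\varphi(y_i)$ lie in a
fixed compact subset of $\{a_n>0\}$. Apply Lemma~\ref{lem:layer} in
the variable $X=\tau(x-y_i)$, in which the force is $\tau^{-2}F$. If
$\tau$ is large in terms of $R$, then $B(y_i,R/\tau)$ lies in
$\{\rho_1<\rho<\rho_2\}$, and on this ball
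$|\tau\varphi(x)-\tau\varphi(y_i)-a_i\cdot X|\le1$. Moreover,
\[
 \sum_i(1+\tau|x-y_i|)^{-n-5}\le C(1+\tau d(x))^{-6}.
\]
Multiplying by $e^{2\tau\varphi(y_i)}$ and summing over $i$, we obtain
\[
 \int_\Sigma e^{2\tau\varphi}|U|^2
 \le\bigl(C_3\delta+C'_\delta M^2\tau^{-4}\bigr)I,
\]
where $C_3$ does not depend on $\delta$. Fix $\delta=1/(4C_2C_3)$;
this determines $R$ and $\eta$. Since $M^2\tau^{-4}\le\tau^{-1}$, the
integral over $\Sigma$ in \eqref{eq:I} is absorbed for
$\tau\ge C\br M$. Hence $I\le2C_2\mathcal R$.

On $\{r_1\le\rho\le r_2\}$ the weight in $I$ is at least
$c\tau^{-6}e^{2\tau\varphi(r_2)}$. After enlarging $C$, we get
\[
 H(z,r_2)\le e^{\alpha\tau}H(z,r_1)+e^{-\beta\tau}H(z,r_3),
 \qquad\tau\ge C\br M ,
\]
and \eqref{eq:opt} proves \eqref{eq:three}. In the interior case, use
setting (I) with $\chi=\chi_0(\rho)$; then $\Sigma$ does not appear.
\end{proof}

\begin{corollary}\label{cor:chain}
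Let $\Omega$ be $\eta$-flat, with $\eta$ small in terms of $n$. Let
$O$ and $K$ be as in Theorem~\ref{thm:prop}, and let $B\subset O$ be a
ball that meets $\Omega$. There are $C>0$ and $\theta\in(0,1)$ such
that every $M$-solution in $O$ satisfies
$\norm U_K\le e^{C\br M}\norm U_B^\theta\norm U_O^{1-\theta}$.
\end{corollary}

\begin{proof}
For compact subsets of $\Omega\cap O$, use the interior inequality
along chains of balls. Near a point of $\partial\Omega\cap K$, rescale
and apply \eqref{eq:three} with $\gamma=b=1$ and radii $1/2,2,3$. The
smallest ball is compactly contained in the domain, and the middle
ball contains $B_1$. A finite covering of $K\cap\overline\Omega$
concludes the proof.
\end{proof}

For $x\in\partial D$, the \emph{doubling index} is
\[
 N(x,r)=\log\frac{H(x,2r)}{H(x,r)} .
\]

\begin{corollary}\label{cor:mono}
For every $j\ge1$ and $\varepsilon>0$ there are $\eta,C>0$ with the
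following property. Let $D$ be an $\eta$-graph domain,
$x\in\partial D$, and let $U$ be an $M$-solution in $B(x,2r)$ with
$H(x,r)>0$. Then, for $0\le i\le j$, we have $H(x,2^{-i}r)>0$ and
\begin{equation}\label{eq:mono}
 N(x,2^{-i}r)\le(1+\varepsilon)N(x,r)+C\br{Mr^2}.
\end{equation}
\end{corollary}

\begin{proof}
By iteration it suffices to treat $j=1$, and by scaling we may take
$x=0$ and $r=2$. Use the radii $1-b$, $2+b$, $4-b$ in
Proposition~\ref{prop:three}. As $\gamma,b\to0$, the upper bound for
$\theta$ tends to $1/2$, so $\theta=1/(2+\varepsilon)$ is allowed for
suitable $\gamma$ and $b$. By inclusion of balls,
$H(0,2)\le e^{C\br M}H(0,1)^\theta H(0,4)^{1-\theta}$. Both assertions
follow.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $0<s<1/20$ and $\eta\le s/4$. Every $M$-solution in $B_1$
satisfies
\[
 H(0,1/10)\le e^{C_s\br M}\,\norm U_{B_1\cap\{x_n<s\}}^{1/21}\,
 H(0,1)^{20/21}.
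\]
\end{lemma}

\begin{proof}
Use setting (I) with $z=-e_n$, $\gamma=1$, $\rho_1=1$, $\rho_2=2$ and
$\chi=\chi_0(\rho)\chi_1(x_n)$. Here $\chi_0=1$ for $\rho\le6/5$ and
$\chi_0=0$ for $\rho\ge5/4$, while $\chi_1=0$ for $x_n\le s/2$ and
$\chi_1=1$ for $x_n\ge3s/4$. The support of $\chi$ lies in
$D\cap\overline{B_{3/4}}$, at distance at least $s/4$ from
$\partial D$. At each point of $W$, either $x_n<s$ and $\varphi\le1$,
or $\tau\varphi\le5\tau/6+C$. On $B_{1/10}\cap\{x_n\ge s\}$ we have
$\chi=1$ and $\varphi\ge10/11$. Since $10/11-5/6>1/20$,
\eqref{eq:carleman} gives, for $\tau\ge C_s\br M$,
\[
 H(0,1/10)\le e^{\tau}\norm U_{B_1\cap\{x_n<s\}}+e^{-\tau/20}H(0,1).
\]
Now apply \eqref{eq:opt}.
\end{proof}

\subsection{Decay of the doubling index}

For $x\in\partial D$, the \emph{surface cube} of center $x$ and size
$r$ is
\[
 q(x,r)=\{y\in\partial D:|y'-x'|_\infty\le r/(4n)\}.
\]
Its diameter is at most $r/2$. For a subset of $\partial D$, let $\mu$
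denote the Lebesgue measure of its projection to $\R^{n-1}$; this
measure is comparable to surface measure. For $q=q(x,r)$, put
$N(q)=\sup_{y\in q}N(y,r)$. Given $j$, the \emph{children} of $q$ are
the $2^{j(n-1)}$ surface cubes of size $2^{-j}r$ into which it splits.

\begin{lemma}\label{lem:decay}
There are $j\ge1$, $\eta>0$, $\kappa\in(1/2,1)$ and $C$, depending
only on $n$, such that the following holds. Let $U$ be an $M$-solution
in $B(x,3r)$, with $H(y,r)>0$ for all $y\in q=q(x,r)$. Then the mean
of $N(q')$ over the children $q'$ of $q$ is at most
$\kappa N(q)+C\br{Mr^2}$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$, and write $N=N(q)$. Fix $j_0$ with
$2^{-j_0}\le1/(40n)$, and set
\[
 j=84(2j_0+3),\qquad p_0=2^{-j(n-1)},\qquad\varepsilon=p_0/4 .
\]
Let $\eta\le2^{-j-2}$ be so small that Corollary~\ref{cor:mono} holds
for these $j$ and $\varepsilon$. Every child then satisfies
$N(q')\le(1+\varepsilon)N+C\br M$. If some child has $N(q')\le N/2$,
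the mean is at most $(1-p_0/4)N+C\br M$, as required. It therefore
suffices to prove that $N\le C\br M$ when every child contains a point
$y_i$ with $N(y_i,2^{-j})>N/2$.

In that case \eqref{eq:mono} gives $N(y_i,2^{-l})\ge N/4-C\br M$ for
$1\le l\le j$. Since $B(y_i,1)\subset B_2$, summation over $l$ yields
\[
 H(y_i,2^{-j})\le e^{-jN/4+C\br M}H(0,2).
\]
The balls $B(y_i,2^{-j})$ cover
$D\cap B_{1/(4n)}\cap\{x_n<2^{-j-2}\}$. Lemma~\ref{lem:cauchy},
rescaled to $B_{1/(4n)}$ and used with $s=n2^{-j}$, gives
\[
 H(0,2^{-j_0})\le e^{-jN/84+C\br M}H(0,2).
\]
On the other hand, by \eqref{eq:mono} at the origin,
\[
 H(0,2)\le e^{2(j_0+1)N+C\br M}H(0,2^{-j_0}).
\]
Since $j/84=2(j_0+1)+1$, these two inequalities imply $N\le C\br M$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every $\delta>0$ there are $C_\delta>0$ and
$\vartheta_\delta\in(0,1/2)$, independent of $D$, with the following
property. Let $q=q(0,1)$, and let $E\subset q$ satisfy
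$\mu(q\setminus E)\le\vartheta_\delta\mu(q)$. Then every solution in
$B_2$ with force $f$ satisfies
\[
 \norm u_{B_1}\le\delta\norm u_{B_2}
 +C_\delta\bigl([\sigma(u,p)]_E+\norm f_{B_2}\bigr).
\]
\end{lemma}

\begin{proof}
We first prove the inequality for $E=q$, with $\delta/2$ in place of
$\delta$. If it fails, there are domains $D_j$ and solutions with
$\norm{u_j}_{B_1}=1$, $\norm{u_j}_{B_2}\le2/\delta$, $f_j\to0$ in
$L^2$ and, after normalizing the pressures,
$\norm{\sigma_j}_{L^1(q_j)}\to0$. By \eqref{eq:cacc} and the
Arzel\`a--Ascoli theorem, we may assume that the graphs converge
locally uniformly, and that $u_j\to u$ in $L^2(B_1)$ and weakly in
$H^1_{\rm loc}(B_2)$. The limit is divergence free. It vanishes below
the limit graph, and it solves the homogeneous Stokes system in the
connected part of $B_2$ above it. By \eqref{eq:green} with
divergence-free $\zeta$, it also solves this system in the whole ball
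$B_{1/(4n)}$. Solutions are real analytic, so $u$ vanishes in that
ball and then in $B_2$. This contradicts $\norm u_{B_1}=1$.

For general $E$, put $Y=\norm u_{B_2}+\norm f_{B_2}$. By
Lemma~\ref{lem:standard} we can normalize $p$ so that
$\norm\sigma_{L^2(q)}\le CY$. A constant $c$ that realizes
$[\sigma]_E$ satisfies $|c|\le C([\sigma]_E+Y)$. The Cauchy--Schwarz
inequality on $q\setminus E$ then gives
$[\sigma]_q\le C[\sigma]_E+C\vartheta_\delta^{1/2}Y$. It remains to
take $\vartheta_\delta$ small.
\end{proof}

\begin{proposition}\label{prop:local}
There are $\eta,C>0$ and $\vartheta,\theta\in(0,1/2)$, depending only
on $n$, such that the following holds. Let $D$ be an $\eta$-graph
domain, let $q_0=q(0,1)$, and let $E\subset q_0$ satisfy
$\mu(q_0\setminus E)\le\vartheta\mu(q_0)$. Then every $M$-solution in
$B_3$ satisfies
\[
 H(0,1/2)\le e^{C\br M}\,[U]_E^{\theta}\,H(0,3)^{1-\theta}.
\]
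\end{proposition}

\begin{proof}
We may assume $H(0,1/2)>0$. For $y\in q_0$ we have
$B_{1/2}\subset B(y,1)$ and $B(y,2)\subset B_3$. Hence all indices
below are defined, and
\begin{equation}\label{eq:top}
 N(q_0)\le\log\bigl(H(0,3)/H(0,1/2)\bigr).
\end{equation}
Put $\mathcal N=1+N(q_0)+\br M$. Subdivide $q_0$ repeatedly into
children. Let $r_k=2^{-jk}$ be the size of the cubes of generation
$k$, and let $a_k$ be the mean of $N(q)$ over them.
Lemma~\ref{lem:decay} gives
$a_{k+1}\le\kappa a_k+C(1+2^{-k}M^{2/3})$. So, for a dimensional
constant $C_1$,
\[
 a_k\le\tfrac12C_1(1+\kappa^k\mathcal N).
\]
Set $\delta=e^{-4C_1}/4$ and $\vartheta=\vartheta_\delta/4$. Choose
$k\le C\log\mathcal N$ such that
\[
 \kappa^k\mathcal N\le1,\qquad C_\delta Mr_k^2\le\delta .
\]
Then $a_k\le C_1$ and $\sum_{l<k}(a_l+\br{Mr_l^2})\le C_2\mathcal N$.

By Markov's inequality, each of the following three conditions fails
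for at most a quarter of the cubes $q$ of generation $k$:
\[
 N(q)\le4C_1,\qquad\sum_{l<k}N(q_l)\le4C_2\mathcal N,\qquad
 \mu(q\setminus E)\le\vartheta_\delta\mu(q).
\]
Here $q_l$ is the ancestor of $q$ in generation $l$. Take a cube
$q=q(x,r_k)$ that satisfies all three. Since $x\in q_l$ for all $l<k$,
\eqref{eq:mono} and the second condition give
\[
 \log\frac{H(x,1)}{H(x,r_k)}
 =\sum_{l<k}\sum_{i=1}^jN(x,2^{-i}r_l)\le C\mathcal N .
\]
Apply Lemma~\ref{lem:bounded}, rescaled to $q$, to each component of
$U$, and take the $\ell^2$ norm. We obtain
\[
 H(x,r_k)\le(\delta+C_\delta Mr_k^2)H(x,2r_k)+Cr_k^{2-n/2}[U]_E .
\]
By the first condition, the first term on the right is at most
$H(x,r_k)/2$. Also $r_k^{-1}\le\mathcal N^C$. Therefore
$H(0,1/2)\le H(x,1)\le e^{C\mathcal N}[U]_E$. Inserting
\eqref{eq:top} and solving for $H(0,1/2)$ proves the proposition.
\end{proof}

We now fix $\eta_n$ so that Corollary~\ref{cor:chain} and
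Proposition~\ref{prop:local} apply. From here on, $\vartheta$ is the
dimensional constant of Proposition~\ref{prop:local}. A surface cube
$q=q(x,r)$ in a boundary chart of $\Omega$ is called \emph{admissible}
if $B(x,3r)$ lies in that chart. Combining the two results gives the
following.

\begin{corollary}\label{cor:main}
Let $O$ and $K$ be as in Theorem~\ref{thm:prop}, and let $q=q(x,r)$ be
admissible with $B(x,3r)\subset O$. There are $C>0$ and
$\theta\in(0,1)$ such that
\[
 \norm U_K\le e^{C\br M}[U]_E^\theta\norm U_O^{1-\theta}
\]
for every $M\ge0$, every $M$-solution in $O$, and every $E\subset q$
with $\mu(q\setminus E)\le\vartheta\mu(q)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
A sufficiently small cube $q$ centered at a density point of $E$
satisfies the hypotheses of Corollary~\ref{cor:main} with the set
$E\cap q$. Apply the corollary with $M=0$ and $U=(u,0,0,\dots)$.
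\end{proof}

\section{Proof of Theorem~\ref{thm:spec}: the boundary spectral
inequality}\label{sec:spec}

In this section we observe that the normalized time derivatives of a
low-frequency flow form an $M$-solution. We first prove the uniform
version of Theorem~\ref{thm:spec} that is used in
Section~\ref{sec:obs}.

\begin{proposition}\label{prop:spec}
Let $q$ be an admissible cube. Inequality \eqref{eq:spec} holds, with
one constant $C$, for all $E\subset q$ such that
$\mu(q\setminus E)\le\vartheta\mu(q)$.
\end{proposition}

\begin{proof}
For $f\in\Pi_\Lambda\mathcal H$, put $U_k=(2\Lambda)^{-k}A^kf$ and
$P_k=p_{U_k}$. Then $\norm{U_k}\le2^{-k}\norm f$ and
\[
 -\Delta U_k+\nabla P_k=2\Lambda U_{k+1}.
\]
The force is divergence free, and $|F|\le2\Lambda|U|$ pointwise. So
$U$ is a $2\Lambda$-solution in $\R^n$. Corollary~\ref{cor:main}, with
$O=\R^n$ and $K=\overline\Omega$, gives
$\norm U_\Omega^\theta\le e^{C\Lambda^{2/3}}[U]_E^\theta$. Since
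$\norm f\le\norm U_\Omega$, this is \eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Apply Proposition~\ref{prop:spec} to $E\cap q$, where $q$ is a small
cube centered at a density point of $E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:obs}: observability from measurable
boundary sets}\label{sec:obs}

In this section we estimate the terms of \eqref{eq:spec} by the
observation on $J$. The constant in the pressure may depend on time in
an arbitrary way, so we remove it by comparing two boundary points.
The resulting quantity is analytic in time, and its derivatives are
recovered from measurable time fibers. This gives the one-step
estimate of Proposition~\ref{prop:step}, which we then iterate.

By \eqref{eq:traction} and the global energy and pressure estimates,
\begin{equation}\label{eq:trace}
 \norm{\sigma v}_{L^2(\partial\Omega)}\le C\norm{Av},\qquad v\in D(A).
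\end{equation}
For $x,y\in\partial\Omega$, define
\[
 \cG v(x,y)=\sigma v(x)-\bigl(\sigma v(y)\cdot\nu(y)\bigr)\nu(x).
\]
This expression is linear in $v$, and it does not change when $c\nu$
is added to $\sigma v$. For measurable $E\subset\partial\Omega$ of
surface measure $|E|$, it follows that
\begin{equation}\label{eq:pairs}
 |E|\,[\sigma v]_E\le\norm{\cG v}_{L^1(E\times E)}\le2|E|\,[\sigma v]_E .
\end{equation}

\begin{lemma}\label{lem:analytic}
There is an absolute constant $\beta\in(0,1)$ with the following
property. Let $h$ be a $\mathbb C^n$-valued entire function with
$|h(\zeta)|\le m$ for $|\zeta-t_0|\le4r$. Let $S\subset(t_0-r,t_0+r)$
have measure at least $r$. Then
\[
 |h^{(k)}(t_0)|\le k!\,r^{-k}
 \Bigl(\frac2r\int_S|h|\Bigr)^{\beta}m^{1-\beta},\qquad k\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac2r\int_S|h|$; we may assume $0<\varepsilon<m$.
There is a compact set $S'\subset S$ of measure at least $r/4$ on
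which $|h|\le\varepsilon$. Let $w$ be the Green potential, in the disk
$|\zeta-t_0|<4r$, of normalized length on $S'$. It is continuous and
harmonic off $S'$, and it vanishes on the boundary circle. Moreover,
$w\le C$ everywhere and $w\ge c$ for $|\zeta-t_0|\le r$, with absolute
constants $0<c<C$. The maximum principle gives
$\log(|h|/m)\le C^{-1}w\log(\varepsilon/m)$. Hence
$|h|\le\varepsilon^\beta m^{1-\beta}$ for $|\zeta-t_0|\le r$, with
$\beta=c/C$. Cauchy's estimate finishes the proof.
\end{proof}

Fix an admissible cube $q$ and a measurable set
$J\subset\partial\Omega\times(0,T)$. Put
\begin{equation}\label{eq:good}
 \cE=\{t\in(0,T):\mu(q\setminus J_t)\le\vartheta\mu(q)/8\},\qquad
 \mathcal O(a,b)=\int_a^b[\sigma u(t)]_{J_t}\dd t .
\end{equation}
The constants in the next two propositions depend only on $\Omega$
and $q$.

\begin{proposition}\label{prop:step}
There is $C_*>0$ such that, if $(a,b)\subset(0,T)$, $L=b-a\le1$ and
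$|(a,b)\setminus\cE|\le L/64$, then
\begin{equation}\label{eq:step}
 \norm{u(b)}\le e^{C_*/L^2}\mathcal O(a,b)+e^{-1/L^2}\norm{u(a)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $t_0=(a+b)/2$, $r=L/16$, $I=(t_0-r,t_0+r)$ and $Y=\norm{u(a)}$.

\emph{Step 1: the time fibers.} Let $E$ be the set of $x\in q$ for
which $\{t\in I\cap\cE:x\notin J_t\}$ has measure at most $|I|/8$.
Fubini's theorem and Markov's inequality give
$\mu(q\setminus E)\le\vartheta\mu(q)$. Since
$|I\setminus\cE|\le|I|/8$, for $x,y\in E$ the set
\[
 S_{x,y}=\{t\in I:x\in J_t,\ y\in J_t\}
\]
has measure at least $5|I|/8\ge r$.

\emph{Step 2: the time derivatives.} For $\Lambda\ge1$, let
$f=\Pi_\Lambda u(t_0)$ and $h(x,y,t)=\cG\Pi_\Lambda u(t)(x,y)$. The
function $h$ is a finite sum of exponentials in $t$, and
$\partial_t^kh(\cdot,\cdot,t_0)=(-1)^k\cG A^kf$. By \eqref{eq:trace}
and the spectral theorem,
\[
 \norm{\cG A^kf}_{L^1(q\times q)}\le C(k+1)!\,(2/L)^{k+1}Y .
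\]
Thus $m=\sum_k(4r)^k|\cG A^kf|/k!$ satisfies
$\norm m_{L^1(q\times q)}\le CY/L$, and $m(x,y)$ bounds $|h(x,y,\cdot)|$
on the disk of radius $4r$ about $t_0$. Apply Lemma~\ref{lem:analytic}
with $S=S_{x,y}$, and then H\"older's inequality on $E\times E$. Using
\eqref{eq:pairs}, we get
\begin{equation}\label{eq:jet}
 [\sigma A^kf]_E\le Ck!\,r^{-k}L^{-1}Z^\beta Y^{1-\beta},\qquad
 Z=\int_I[\sigma\Pi_\Lambda u(t)]_{J_t}\dd t .
\end{equation}
For $t\in I$ we have $t-a\ge L/4$, and so
$\norm{A(1-\Pi_\Lambda)u(t)}\le CL^{-1}e^{-L\Lambda/8}Y$. By
\eqref{eq:trace},
\[
 Z\le\mathcal O(a,b)+Ce^{-L\Lambda/8}Y .
\]

\emph{Step 3: the spectral inequality.} Apply
Proposition~\ref{prop:spec} to $f$ and $E$. For $k\le\Lambda r$, use
\eqref{eq:jet} and $k!(2\Lambda r)^{-k}\le2^{-k}$. For $k>\Lambda r$,
use $[\sigma A^kf]_E\le C\Lambda^{k+1}Y$. Since
$\norm{u(b)}\le\norm f+e^{-L\Lambda}Y$, we obtain
\[
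 \norm{u(b)}\le L^{-1}e^{C\Lambda^{2/3}}
 \bigl(\mathcal O(a,b)^\beta Y^{1-\beta}+e^{-cL\Lambda}Y\bigr).
\]
Take $\Lambda=KL^{-3}$, with $K$ a constant so large that
$L^{-1}e^{C\Lambda^{2/3}-cL\Lambda}\le\frac12e^{-1/L^2}$ for all
$L\le1$. Young's inequality, applied to the first term, gives
\eqref{eq:step}.
\end{proof}

\begin{proposition}\label{prop:cost}
There are $\delta_0,C>0$ such that, if $(a,b)\subset(0,T)$,
$L=b-a\le1$ and $|(a,b)\setminus\cE|\le\delta_0L$, then
$\norm{u(b)}\le e^{C/L^2}\mathcal O(a,b)$.
\end{proposition}

\begin{proof}
Set $\varrho=(C_*/(C_*+1))^{1/2}$ and $\delta_0=(1-\varrho)/256$. The
one-sided maximal inequality, applied to the indicator of
$(a,b)\setminus\cE$, provides $\ell\in(a,t_0)$, $t_0=(a+b)/2$, such
that
\[
 |(\ell,\ell+s)\setminus\cE|\le(1-\varrho)s/64,\qquad0<s\le b-\ell .
\]
Indeed, the exceptional points have measure at most $L/4$. Put
$\ell_m=\ell+\varrho^m(b-\ell)$ and $L_m=\ell_m-\ell_{m+1}$ for
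$m\ge0$. Then $|(\ell_{m+1},\ell_m)\setminus\cE|\le L_m/64$. The
weights $w_m=e^{-C_*/L_m^2}$ satisfy $w_me^{-1/L_m^2}=w_{m+1}$, so
\eqref{eq:step} becomes
\[
 w_m\norm{u(\ell_m)}-w_{m+1}\norm{u(\ell_{m+1})}
 \le\mathcal O(\ell_{m+1},\ell_m).
\]
Summation gives $w_0\norm{u(b)}\le\mathcal O(a,b)$. Finally,
$L_0\ge(1-\varrho)L/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
The density theorem, applied to $J$ in a boundary chart, gives an
admissible cube $q$ and an interval $I\subset(0,T)$ such that
$(q\times I)\setminus J$ has relative measure less than $\vartheta/8$
in $q\times I$. For this cube, the set $\cE$ in \eqref{eq:good} has
positive measure. A short interval $(a,b)$ around a density point of
$\cE$ satisfies the hypothesis of Proposition~\ref{prop:cost}. Since
$\norm{u(T)}\le\norm{u(b)}$, we get \eqref{eq:obs}. If
$J=E\times(0,T)$, we can choose $q$ depending only on $E$ so that
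$\cE=(0,T)$, and take $(a,b)=(0,T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:control}: bounded controls and the
bang-bang property}\label{sec:control}

By \eqref{eq:trace}, formula \eqref{eq:transp} is Duhamel's formula in
$D(A)'$ with a bounded source term. In particular
$y\in C([0,T];D(A)')$, and the formula extends to $y_0\in D(A)'$. The
following duality argument also produces the condition on the flux.

\begin{lemma}\label{lem:dual}
Suppose that
\[
 \norm{e^{-(b-a)A}v}\le K\int_a^b[\sigma e^{-(b-t)A}v]_{J_t}\dd t,
 \qquad v\in D(A).
\]
Then every state $y_a\in\mathcal H$ at time $a$ is steered to zero at
time $b$ by a control that vanishes outside
$J'=J\cap\{a<t<b\}$ and satisfies $\norm g_{L^\infty}\le K\norm{y_a}$.
\end{lemma}

\begin{proof}
Consider the subspace of $L^1(J')^n$ formed by the fields
$\sigma e^{-(b-t)A}v+c(t)\nu$, with $v\in D(A)$ and
$c\in L^\infty(a,b)$. By hypothesis, the map that sends such a field
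to $(y_a,e^{-(b-a)A}v)$ is well defined and has norm at most
$K\norm{y_a}$. By the Hahn--Banach theorem it is represented by some
$g\in L^\infty(J')^n$ obeying the same bound. Taking $v=0$ shows that
$g$ has zero flux for almost every $t$. Taking $c=0$ gives $y(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Part (i) follows from Lemma~\ref{lem:dual} and Theorem~\ref{thm:obs},
applied to the reflection of $J$ in time.

For (ii), the free solution tends to zero as $t\to\infty$, so by (i)
some admissible control steers $y_0$ to zero. The least time $T^*$ is
attained, by weak-$*$ compactness in \eqref{eq:transp}. It is
positive, because
$\norm{y(t)-e^{-tA}y_0}_{D(A)'}\le CRt$ and $y_0\ne0$.

Let $g$ be optimal, with state $y$. Suppose that $|g|\le R-\varepsilon$
on a set $J\subset\Gamma\times(s_0,T^*)$ of positive measure, where
$\varepsilon,s_0>0$. As $h\downarrow0$, we have $y(h)\to y_0$ in
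$D(A)'$, and hence
\[
 z_h=e^{-(s_0-h)A}(y_0-y(h))\to0\quad\text{in }\mathcal H .
\]
By (i), for small $h$ there is a control $g_h$, vanishing outside $J$,
with $|g_h|\le\varepsilon$, that steers $z_h$ at time $s_0$ to zero at
time $T^*$. By linearity, the admissible control $(g+g_h)(\cdot+h)$
steers $y_0$ to zero in time $T^*-h$. This is a contradiction, so
$|g|=R$ almost everywhere on $\Gamma\times(0,T^*)$. The mean of two
optimal controls is optimal, and uniqueness follows from the strict
convexity of the Euclidean ball.
\end{proof}

\section{Proof of Theorem~\ref{thm:NS}: the Navier--Stokes
equations}\label{sec:NS}

In this section we apply linear controls on a sequence of shrinking
time intervals, in the spirit of \cite{LTT}. The error left by the
nonlinearity is quadratic, and this compensates for the cost in
Proposition~\ref{prop:cost}.

Put $r=n+2$, $r'=r/(r-1)$ and $Q=\Omega\times(0,T)$. For
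$f\in L^{r'}(Q)^n$, let $(\phi,\pi)$ solve
\[
 -\partial_t\phi-\Delta\phi+\nabla\pi=f,\quad\dv\phi=0,\quad
 \phi|_{\partial\Omega}=0,\quad\phi(T)=0,
\]
with $\pi$ of mean zero. Maximal regularity for the Stokes system in
$C^3$ domains \cite{GS} states that $\partial_t\phi$, $\nabla^2\phi$
and $\nabla\pi$ are bounded in $L^{r'}(Q)$ by $C\norm f_{L^{r'}}$. By
the trace theorem and the parabolic Sobolev embedding
\cite[Lemma~II.3.3]{LSU},
\[
 \norm{\phi(0)}_{L^{r'}(\Omega)}
 +\norm{\sigma(\phi,\pi)}_{L^{r'}(\partial\Omega\times(0,T))}
 +\norm{\nabla\phi}_{L^{(n+2)/n}(Q)}\le C\norm f_{L^{r'}(Q)} .
\]
The exponent $(n+2)/n$ is dual to $r/2$. Hence the identity
\begin{equation}\label{eq:vw}
 \int_Q(\cS_0y_0+\cS_1g+\cS_2G)\cdot f
 =\int_\Omega y_0\cdot\phi(0)
 -\int_0^T\!\!\int_{\partial\Omega}g\cdot\sigma(\phi,\pi)
 +\int_QG:\nabla\phi
\end{equation}
defines bounded operators $\cS_0,\cS_1,\cS_2$ into $L^r(Q)$. They act,
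respectively, on $y_0\in L^r(\Omega)\cap\mathcal H$, on controls in
the $L^r$ norm, and on $G\in L^{r/2}(Q)$. A \emph{very weak solution}
of \eqref{eq:NS} is a field $y\in L^r(Q)$ such that
\[
 y=\cS_0y_0+\cS_1g+\cS_2(y\otimes y).
\]

We need two properties of these operators. First, $\cS_1g$ and
$\cS_2G$ vanish before the data start to act. Second, suppose that $g$
and $G$ vanish for $t>t_*$. For $f\in C_c^\infty(\Omega\times(t_*,T))$
we have $\phi(t_*)\in D(A)$, and $\phi(t)=e^{-(t_*-t)A}\phi(t_*)$ for
$t<t_*$. By \eqref{eq:trace} and the inequality $(n+2)/n\le2$, the
right side of \eqref{eq:vw} is a bounded functional
$y_*\in D(A)'$ applied to $\phi(t_*)$. So for $t>t_*$ the field
$\cS_0y_0+\cS_1g+\cS_2G$ is the free solution $e^{-(t-t_*)A}y_*$. The
contribution of $y_0$ and $g$ to $y_*$ is given by \eqref{eq:transp}.

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Choose $q$ as in the proof of Theorem~\ref{thm:obs}, and let
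$T_1\in(0,T)$ be a density point of $\cE$. For small $h>0$, put
\[
 t_m=T_1-(3/4)^mh,\qquad L_m=t_{m+1}-t_m,\qquad K_m=e^{C_4/L_m^2},
 \qquad m\ge0,
\]
where $C_4$ is a large constant. Note that $K_{m+1}=K_m^{16/9}$. Let
$I_m$ be the second half of $(t_m,t_{m+1})$. If $h$ is small, then
$|I_m\setminus\cE|\le\delta_0|I_m|$ for all $m$. By
Proposition~\ref{prop:cost}, with time reversed, and
Lemma~\ref{lem:dual}, the Stokes system is null controllable on $I_m$
from $J$ with cost $e^{C/L_m^2}$.

On $(0,t_0)$ take $g=0$. For small $y_0$, the contraction principle
gives a solution there with
$\norm y_{L^r}\le C\norm{y_0}_{L^r}$. Suppose that $y$ and $g$ have
been constructed on $(0,t_m)$, and set
\[
 z_m=\cS_0y_0+\cS_1(g\one_{t<t_m})+\cS_2(y\otimes y\,\one_{t<t_m}),
 \qquad\varepsilon_m=\norm{z_m}_{L^r(\Omega\times(t_m,T))}.
\]
For $t>t_m$, $z_m$ is a free Stokes solution. Its $L^2$ norm is
nonincreasing, so this norm is at most $CL_m^{-1}\varepsilon_m$ at the
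left endpoint of $I_m$. Hence there is a control $g_m$, vanishing
outside $J\cap(\partial\Omega\times I_m)$, such that
$w_m=z_m+\cS_1g_m$ vanishes for $t>t_{m+1}$. If $C_4$ is large,
\[
 \norm{g_m}_{L^\infty}+\norm{w_m}_{L^r(\Omega\times(t_m,T))}
 \le K_m^{1/3}\varepsilon_m .
\]
Provided that the right side is small, the equation
\[
 y=w_m+\cS_2\bigl(y\otimes y\,\one_{(t_m,t_{m+1})}\bigr)
\]
has a solution on $(t_m,t_{m+1})$ of $L^r$ norm at most
$2K_m^{1/3}\varepsilon_m$. We set $g=g_m$ on this interval. For
$t>t_{m+1}$ we then have
$z_{m+1}=\cS_2(y\otimes y\,\one_{(t_m,t_{m+1})})$, and therefore
\[
 \varepsilon_{m+1}\le CK_m^{2/3}\varepsilon_m^2\le K_m\varepsilon_m^2 .
\]

Since $\varepsilon_0\le C\norm{y_0}_{L^r}$, we may assume that
$\lambda=\varepsilon_0K_0^5\le1$. If $\varepsilon_m\le\lambda K_m^{-5}$,
the smallness condition holds when $C_4$ is large, and
\[
 \varepsilon_{m+1}\le\lambda K_m^{-9}\le\lambda K_m^{-80/9}
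 =\lambda K_{m+1}^{-5}.
\]
So the construction continues for all $m$. It defines
$y\in L^r(\Omega\times(0,T_1))$ and a control with
$\norm g_{L^\infty}\le C\norm{y_0}_{L^r}$. Extend both by zero to
$t>T_1$. Then $z_m\to\cS_0y_0+\cS_1g+\cS_2(y\otimes y)$ in $L^r(Q)$.
The limit equals $y$ for $t<T_1$, because $z_m=y$ for $t<t_m$. It
vanishes for $t>T_1$, because $\varepsilon_m\to0$. Thus $y$ is a very
weak solution of \eqref{eq:NS} that vanishes after time $T_1$.
\end{proof}

\end{document}
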